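\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Text}{T_{\mathrm{extinct}}}
\newcommand{\Ccpt}{C^\infty_{\mathrm{cpt}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
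\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A sharp threshold for extinction by transport noise]
{A sharp threshold for finite time extinction in the stochastic porous medium
equation with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how rough a transport noise can be and still extinguish slow diffusion.
The setting is the Cauchy--Dirichlet problem for the porous medium equation on a bounded
Lipschitz domain in dimension $d\geq2$, driven by incompressible Kraichnan noise of spatial
regularity $\alpha>0$. For $\alpha>\frac12$, solutions have finite speed of propagation and
vanish in finite time, with an exponential tail bound that is independent of the initial datum.
For $\alpha\leq\frac12$, every non-trivial non-negative solution fills the domain instantly and
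almost surely never vanishes. The same dichotomy holds for the linear Kraichnan model.
The threshold therefore lies strictly inside the range $0<\alpha<1$ in which particle
trajectories are not unique. The proof combines an energy iteration along a hierarchy of
smooth flows with a second moment argument for a particle that is steered by many scales at once.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns the porous medium equation in a random incompressible velocity field,
\begin{align}\label{eq:SPME}
\dd u=\beta\Delta u^m\,\dd t-\nabla u\circ\dd W_t\quad\text{in }D\times(0,\infty),
\end{align}
with initial and boundary conditions
\begin{align}\label{eq:data}
u(\cdot,0)=u_0\quad\text{in }D,\qquad u=0\quad\text{on }\partial D\times(0,\infty).
\end{align}
Here $D\subset\R^d$ is a bounded Lipschitz domain, $d\geq2$, $m>1$, $\beta\geq0$, and $u^m$
stands for $|u|^{m-1}u$. The centered Gaussian field $W$ has covariance
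$\E[W_t(x)\otimes W_s(y)]=(t\wedge s)Q(x-y)$, where
\begin{align}\label{eq:covariance}
Q(z)=\nu^2\Id+\int_{\R^d}\cos(k\cdot z)f(k)\Pi_k\,\dd k,\qquad
f(k)=(1+|k|^2)^{-\frac d2-\alpha},
\end{align}
and $\Pi_k=\Id-k\otimes k/|k|^2$. The first term describes a spatially constant Brownian motion
of intensity $\nu\geq0$. The second is Kraichnan's model of turbulence~\cite{Kra} with exponent
$\alpha>0$; its amplitude can be changed by rescaling time. For $\alpha<1$ the field is
H\"older continuous in space of every order below $\alpha$, and no better.

Our main result, Theorem~\ref{thm:main}, states that finite time extinction and finite speed of
propagation both hold if $\alpha>\frac12$ and both fail if $\alpha\leq\frac12$. The threshold does
not depend on $d$, $m$, $\beta$ or $\nu$.

Extinction is well studied for stochastic fast diffusion, see~\cite{BDR,Ge15} for multiplicative
noise and~\cite{Tur} for transport noise. For $m>1$ it does not occur in the deterministic
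equation. Hensel~\cite{Hen} discovered that transport noise can create it: on an interval, with a
spatially constant Brownian velocity, solutions with smooth compactly supported data vanish in
finite time. His proof removes the noise by a translation and compares with a Barenblatt solution.
It leaves open what happens when the noise deforms the solution as well as displacing it.

The underlying issue is the propagation of the support. Finite speed of propagation was proved
in~\cite{BR,Ge13,FG} for multiplicative noise and in~\cite{GSU} for superlinear conservative noise.
The result closest to ours is due to Sauerbrey and Utley~\cite{SU}. They prove finite speed of
propagation on the torus for linear transport noise that is slightly better than $C^2$ in space.
Their noise need not be homogeneous or divergence-free, so their theorem is not contained in ours.
Their method uses the flow of diffeomorphisms generated by the noise.

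For $\alpha<1$ there is no such flow. Trajectories split instantly~\cite{BGK,LJR}, and the mean
variance of the cloud issued from a point grows like $t^{1/(1-\alpha)}$~\cite{DGP}. It is natural
to suspect that the support then spreads at infinite speed. This turns out to be false for
$\frac12<\alpha<1$, a range that includes the value $\alpha=\frac23$ corresponding to Richardson's
law. As far as we know, both halves of the dichotomy are new even for $\beta=0$. Related results
in other models are the linear bounds of~\cite{CSS} for the spreading of sets under smooth
stochastic flows, and the criterion of~\cite{SSS} for finite speed in one-dimensional
Howitt--Warren flows.

The exponent $\frac12$ can be guessed as follows. Relative to the larger eddies, the modes of
wavelength $r$ move a particle by the distance $r$ in the time $r^{2-2\alpha}$. Since trajectories
split, some of the mass is moved outwards at each such step. The scale $r$ thus contributes the
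speed $r^{2\alpha-1}$ to the edge of the support, and these contributions are summable over dyadic
scales precisely if $\alpha>\frac12$. When the total speed is finite, a large-scale gust can carry
the whole support out of $D$. When it is infinite, part of the mass outruns every gust.

The proof has three parts. First, we show that the noise is monotone in $H^{-1}(D)$ however small
$\alpha$ is. This places \eqref{eq:SPME} in the variational framework used for constant noise
in~\cite{DG,Hen}. Negative Sobolev norms were exploited for Kraichnan noise on the whole space
in~\cite{CM,GGM}.

Second, for $\alpha>\frac12$ we run a De Giorgi type iteration in the manner of~\cite{FG}, with
cut-off functions carried by a stochastic flow as in~\cite{SU}. The new point is that each step of
the iteration uses a different flow, which resolves finer scales of the noise and is restarted more
often. The resulting sets are controlled by a dyadic argument modelled on the sewing
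lemma~\cite{Gub,FP}.

Third, for $\alpha\leq\frac12$ we represent the solution by a particle, as in~\cite{KX}, and
reweight the particle so that it acquires a prescribed drift. We show that the total weight is
close to one by the second moment method familiar from multiplicative chaos and directed
polymers~\cite{Kah,Bol}. Sharing the drift among many scales is what makes this work at the
endpoint $\alpha=\frac12$.

\subsection*{Notation}
We work on a stochastic basis $(\Omega,\F,(\F_t)_{t\geq0},\Prob)$ satisfying the usual conditions.
Functions on $D$ are extended by zero, $\langle\cdot,\cdot\rangle$ is the integral of a product over
$D$, and $\|\cdot\|_p$ is the $L^p$ norm. The space $H^{-1}$ is dual to $H^1_0(D)$ with the norm
$\|\nabla\cdot\|_2$. If $(\varphi_l,\lambda_l)_{l\geq1}$ are the normalized Dirichlet eigenpairs of
$-\Delta$, its norm is given by $\|v\|_{-1}^2=\sum_l\lambda_l^{-1}\langle v,\varphi_l\rangle^2$.
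Since $D$ is Lipschitz, each $\varphi_l$ is continuous on $\bar D$ and vanishes on $\partial D$.

We write $\Ball_r(x)$ for an open ball, $[E]_r$ for the closed $r$-neighborhood of a compact set
$E$, and $\rho_r$ for a standard mollifier supported in $\Ball_r(0)$. Constants $c,C>0$ may depend
on $D,m,\beta,\nu,\alpha$ and may change from line to line.

We use the following facts from~\cite[Chapters 3, 4 and 6]{Kun}. An SDE whose coefficients are
progressively measurable and bounded in $\ell^2$, together with all their spatial derivatives,
generates a flow $X_{s,t}$ of smooth diffeomorphisms. The derivatives of the flow solve the
differentiated equations. For deterministic autonomous coefficients and smooth $F$, the function
$F\circ X_{s,t}^{-1}$ solves the associated Stratonovich transport equation.

\section{Main result}
We first split the noise into scales. Let $(\omega_n)_{n\geq0}$ be a smooth, radial, non-negative
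partition of unity such that $\omega_0$ is supported in $\{|k|\leq2\}$ and
$\omega_n=\omega_1(2^{1-n}\cdot)$ is supported in $\{2^{n-1}\leq|k|\leq2^{n+1}\}$ for $n\geq1$.
Let $S_n$ be the Fourier multiplier on $L^2(\R^d;\R^d)$ with symbol
$(2\pi)^{d/2}(\omega_nf)^{1/2}\Pi_k$. Let $(\sigma_i)_{i\in I_n}$ be the image under $S_n$ of an
orthonormal basis, and for $n=0$ add the constant fields $\nu e_1,\dots,\nu e_d$. All these fields
are smooth and divergence-free. By Parseval's identity,
\begin{equation}\label{eq:Qn}
\begin{aligned}
&\sum_{i\in I_n}\sigma_i(x)\otimes\sigma_i(y)=Q_n(x-y),\\
&Q_n(z):=\nu^2\one_{\{n=0\}}\Id+\int\cos(k\cdot z)\,\omega_n(k)f(k)\Pi_k\,\dd k.
\end{aligned}
\end{equation}
Let $I$ be the disjoint union of the $I_n$, and let $I_{\leq n}=I_0\cup\dots\cup I_n$. We realize
the noise as $W_t=\sum_{i\in I}\sigma_iB^i_t$ with independent $(\F_t)$-Brownian motions $B^i$.

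By isotropy, $Q_n(0)=2\kappa_n\Id$. We put $\kappa=\sum_n\kappa_n$ and write $\kappa_{\leq n}$ and
$\kappa_{>n}$ for the partial sums and the tails. The operator norm of $Q_n(z)$ is at most
$2\kappa_n$. Moreover, \eqref{eq:Qn} and two integrations by parts give
\begin{gather}
\label{eq:scaleBounds}
c\leq2^{2\alpha n}\kappa_n\leq C,\qquad
\sum_{i\in I_n}|\nabla^l\sigma_i|^2\leq C_l\,2^{2(l-\alpha)n}\quad(l\geq0),\\
\label{eq:decayQn}
|Q_n(z)|\leq C\kappa_n(1+2^n|z|)^{-2}\quad(n\geq1).
\end{gather}
Since $\sum_{i\in I_n}\sigma_i\otimes\sigma_i$ is constant and $\dv\sigma_i=0$, we have
\begin{align}\label{eq:corrector}
\sum_{i\in I_n}(\sigma_i\cdot\nabla)\sigma_i=0,\qquad
\sum_{i\in I_n}(\sigma_i\cdot\nabla)^2=2\kappa_n\Delta.
\end{align}
The It\^o correction in \eqref{eq:SPME} is therefore $\kappa\Delta u$.

\begin{definition}\label{def:solution}
An \emph{admissible datum} is an $\F_0$-measurable $u_0\colon\Omega\to L^2(D)$ such that
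$\|u_0\|_\infty$ is bounded by a deterministic constant. A \emph{weak solution} of
\eqref{eq:SPME}--\eqref{eq:data} is a continuous adapted $H^{-1}$-valued process $u$ such that
$\sup_t\|u_t\|_\infty$ is bounded by a deterministic constant and, for every $\varphi\in H^1_0(D)$
with $\Delta\varphi\in L^2(D)$, almost surely for all $t\geq0$,
\begin{align}\label{eq:weak}
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle
+\int_0^t\langle\beta u^m+\kappa u,\Delta\varphi\rangle\,\dd s
+\sum_{i\in I}\int_0^t\langle u,\sigma_i\cdot\nabla\varphi\rangle\,\dd B^i_s.
\end{align}
\end{definition}

\begin{remark}
Weak solutions exist and are unique for every $\alpha>0$, see Proposition~\ref{prop:wellPosed}.
By uniqueness, applied from a stopping time onwards, a solution that reaches zero stays there.
\end{remark}

\begin{theorem}\label{thm:main}
Let $u$ be the weak solution of \eqref{eq:SPME}--\eqref{eq:data} with a deterministic datum
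$u_0\in L^\infty(D)\setminus\{0\}$, and let $\Text:=\inf\{t\geq0\colon u_t=0\}$.
\begin{itemize}[leftmargin=0.7cm]
\item[i)] Let $\alpha>\frac12$. There are $c,C>0$, independent of $u_0$, such that
\begin{align}\label{eq:tail}
\Prob(\Text>t)\leq Ce^{-ct}\quad\text{for all }t\geq0.
\end{align}
Moreover, the speed of propagation is finite: for every $\eta>0$,
\begin{align}\label{eq:FSOP}
\lim_{T\downarrow0}\Prob\big(\supp u_t\subset[\supp u_0]_\eta\text{ for all }t\leq T\big)=1.
\end{align}
\item[ii)] Let $0<\alpha\leq\frac12$ and $u_0\geq0$. Then almost surely
\begin{align*}
\supp u_t=\bar D\quad\text{for all }t>0.
\end{align*}
In particular, $\Prob(\Text=\infty)=1$.
\end{itemize}
\end{theorem}

\begin{remark}
The decay in \eqref{eq:tail} cannot be faster than exponential. If $u_0\geq0$, then \eqref{eq:weak}
with the positive eigenfunction $\varphi_1$ gives
$\E\langle u_t,\varphi_1\rangle\geq\langle u_0,\varphi_1\rangle
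\exp(-\lambda_1(\kappa+\beta\|u_0\|_\infty^{m-1})t)$. The left hand side is at most
$C\|u_0\|_\infty\Prob(\Text>t)$.
\end{remark}

\section{Outline of the strategy}
All of the solution theory rests on the following inequality. Its constant is exactly the one
supplied by the It\^o correction.

\begin{lemma}\label{lem:monotone}
For all $n\geq0$ and $v\in L^2(D)$,
\begin{align}\label{eq:monotone}
\sum_{i\in I_n}\|\dv(\sigma_iv)\|_{-1}^2\leq2\kappa_n\|v\|_2^2.
\end{align}
\end{lemma}

We approximate \eqref{eq:SPME} by discarding the small scales of the noise while keeping the full
It\^o correction:
\begin{align}\label{eq:approx}
\dd u^N=\Delta\big(\beta(u^N)^m+\kappa u^N\big)\,\dd t
-\sum_{i\in I_{\leq N}}\dv(\sigma_iu^N)\,\dd B^i,\qquad u^N_0=u_0.
\end{align}
This equation is strictly parabolic, with viscosity $\kappa_{>N}$.

\begin{lemma}\label{lem:approx}
Let $u_0$ be admissible with $|u_0|\leq\Lambda$. Then \eqref{eq:approx} has an adapted solution
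$u^N$ that belongs to $L^2(\Omega;C([0,T];L^2(D))\cap L^2(0,T;H^1_0(D)))$ for all $T$. It satisfies
$|u^N|\leq\Lambda$, and $u^N\geq0$ if $u_0\geq0$. For all $\psi\in C^2(\bar D)$,
\begin{equation}\label{eq:energy}
\begin{aligned}
\dd\langle(u^N)^2,\psi\rangle
&=-\langle\mathcal D^N,\psi\rangle\,\dd t
+\Big\langle\frac{2m\beta}{m+1}|u^N|^{m+1}+\kappa(u^N)^2,\Delta\psi\Big\rangle\,\dd t\\
&\quad+\sum_{i\in I_{\leq N}}\langle(u^N)^2,\sigma_i\cdot\nabla\psi\rangle\,\dd B^i,
\end{aligned}
\end{equation}
where $\mathcal D^N:=2(m\beta|u^N|^{m-1}+\kappa_{>N})|\nabla u^N|^2
\geq c\beta\big|\nabla|u^N|^{\frac{m+1}2}\big|^2$.
\end{lemma}

\begin{proposition}\label{prop:wellPosed}
For every admissible datum there is a unique weak solution $u$, and $u^N\to u$ in
$L^2(\Omega;C([0,T];H^{-1}))$ for all $T$. If $|u_0|\leq\Lambda$ then $|u|\leq\Lambda$, and if
$u_0\geq0$ then $u\geq0$. Almost surely for all $t>0$ we have $\|u_t\|_2\leq\|u_0\|_2$ and, if
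$\beta>0$, also $\|u_t\|_2\leq Ct^{-1/(m-1)}$.
\end{proposition}

For $\alpha>\frac12$ the main task is to confine the support. We do so not only under $\Prob$, but
also under measures that add a large constant velocity to the noise. For $g\in\ell^2(I)$ and $T>0$,
let $\Prob^g$ be the measure with density $\exp(\sum_ig_iB^i_T-\frac12|g|^2T)$ with respect to
$\Prob$. Put $R_0:=\diam D+1$.

\begin{proposition}[Confinement of the support]\label{prop:confine}
Let $\alpha>\frac12$, $\eta\in(0,1)$ and $M\geq1$. There is $T\in(0,1)$, depending only on $\eta$,
$M$ and the parameters of the equation, with the following property. Let $V\in\R^d$ and
$g\in\ell^2(I)$ satisfy $|V|T\leq R_0$ and $\sum_ig_i\sigma_i=V$ on $D$. Let $K\subset\bar D$ be
non-empty and compact, and let $u_0$ be admissible with $\supp u_0\subset K$ and $\|u_0\|_2\leq M$.
Then
\begin{align*}
\Prob^g\big(\supp u_t\subset Vt+[K]_\eta\text{ for all }t\leq T\big)\geq1-\eta.
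\end{align*}
\end{proposition}

The choice $V=0$ gives \eqref{eq:FSOP}. The choice $|V|T=R_0$ pushes the support out of the domain,
so extinction by time $T$ has positive probability under $\Prob$ as well. Repeating the attempt
yields \eqref{eq:tail}.

For $\alpha\leq\frac12$ we prove that some mass follows any prescribed curve.

\begin{proposition}[Mass along a prescribed curve]\label{prop:tube}
Let $\alpha\leq\frac12$, and let $u_0\in L^\infty(D)$ be deterministic and non-negative. Let $T>0$
and $\gamma\in C^1([0,T];D)$ with $\gamma_0\in\supp u_0$. Then for every $R>0$, almost surely,
\begin{align*}
\inf_{t\leq T}\int_{\Ball_{2R}(\gamma_t)}u_t\,\dd x>0.
\end{align*}
\end{proposition}

Section~\ref{sec:solution} contains the solution theory. Sections~\ref{sec:extinction}
and~\ref{sec:survival} prove the two parts of Theorem~\ref{thm:main} and are independent of each other.

\section{Weak solutions by truncation of the noise}\label{sec:solution}

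\subsection{Proof of Lemma~\ref{lem:monotone} {\normalfont(Monotonicity of the noise)}}
Let $\mathsf P$ be the orthogonal projection onto gradients in $L^2(\R^d;\R^d)$. Then
$\|\dv F\|_{-1}\leq\|\mathsf PF\|_{L^2(\R^d)}$. Plancherel's theorem, \eqref{eq:Qn} and $\Pi_kk=0$ give
\begin{align*}
\sum_{i\in I_n}\|\mathsf P(\sigma_iv)\|_{L^2(\R^d)}^2
=\int|\hat v(\xi)|^2\Big(\nu^2\one_{\{n=0\}}
+\int\omega_n(k)f(k)\frac{|\Pi_k\xi|^2}{|\xi+k|^2}\,\dd k\Big)\frac{\dd\xi}{(2\pi)^d}.
\end{align*}
Since $\omega_nf$ is radial, it suffices to show that on each sphere $\{|k|=r\}$ the mean of
$|\Pi_k\xi|^2/|\xi+k|^2$ is at most the mean of $|\Pi_k\xi|^2/|\xi|^2$. Indeed, the bracket is then
at most $\xi\cdot Q_n(0)\xi/|\xi|^2=2\kappa_n$. In polar coordinates, the ratio of the two means is
\begin{align*}
\Big(\int_0^\pi\sin^d\vartheta\,\dd\vartheta\Big)^{-1}
\int_0^\pi\frac{|\xi|^2\sin^d\vartheta}{|\xi|^2+2r|\xi|\cos\vartheta+r^2}\,\dd\vartheta.
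\end{align*}
This is the mean of $y\mapsto|\xi|^2|y|^{-2}$ over a sphere of radius $r$ in $\R^{d+2}$ whose center
has norm $|\xi|$. The function $|y|^{-2}$ is superharmonic in $\R^{d+2}$ because $d\geq2$. Hence the
ratio is at most one. \qed

\subsection{Proof of Lemma~\ref{lem:approx} {\normalfont(The truncated equation)}}
Replace $\beta r^m$ by a non-decreasing Lipschitz function $\Phi\in C^1(\R)$ that agrees with it on
$[-\Lambda,\Lambda]$. In the triple $L^2(D)\subset H^{-1}\subset L^2(D)^*$, the drift
$v\mapsto\Delta(\Phi(v)+\kappa v)$ is Lipschitz. By \eqref{eq:monotone},
\begin{align*}
-2\langle\Phi(v)-\Phi(w)+\kappa(v{-}w),v{-}w\rangle
+\sum_{i\in I_{\leq N}}\|\dv(\sigma_i(v{-}w))\|_{-1}^2\leq-2\kappa_{>N}\|v{-}w\|_2^2.
\end{align*}
The equation is thus monotone and coercive. By \cite[Theorem 4.2.4]{LR} and its proof, it has a
unique variational solution $u^N$, which is a weak limit of the Galerkin approximations in the basis
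$(\varphi_l)$. This basis is also orthogonal in $L^2(D)$, and
$\sum_{i\in I_{\leq N}}|\sigma_i\cdot\nabla v|^2=2\kappa_{\leq N}|\nabla v|^2$. It\^o's formula for
$\|v\|_2^2$ therefore shows that each Galerkin approximation $v$ satisfies
$2\kappa_{>N}\E\int_0^T\|\nabla v\|_2^2\,\dd t\leq\E\|u_0\|_2^2$. So
$u^N\in L^2(\Omega\times(0,T);H^1_0(D))$, the equation also holds in the triple
$H^1_0(D)\subset L^2(D)\subset H^{-1}$, and $u^N$ has the asserted regularity
\cite[Theorem 4.2.5]{LR}.

Let $h\in C^2(\R)$ have bounded second derivative and $h(0)=h'(0)=0$. The derivative $h'(v)\psi$ of
the functional $v\mapsto\langle h(v),\psi\rangle$ lies in $H^1_0(D)$ whenever $v$ does, so It\^o's
formula applies to it \cite[Section 3]{Kry}. With $q(r)=\int_0^rh'\Phi'$, we obtain after
integrating by parts
\begin{align*}
\dd\langle h(u^N),\psi\rangle
&=-\langle h''(u^N)(\Phi'(u^N)+\kappa_{>N})|\nabla u^N|^2,\psi\rangle\,\dd t\\
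&\quad+\langle q(u^N)+\kappa h(u^N),\Delta\psi\rangle\,\dd t
+\sum_{i\in I_{\leq N}}\langle h(u^N),\sigma_i\cdot\nabla\psi\rangle\,\dd B^i.
\end{align*}
There are no boundary terms, since $q(u^N)$ and $h(u^N)$ have zero trace. Take $\psi=1$ and a convex
$h$ that vanishes exactly on $[-\Lambda,\Lambda]$, or exactly on $[0,\infty)$. This gives the
pointwise bounds, and in particular $\Phi(u^N)=\beta(u^N)^m$. The choice $h(r)=r^2$
gives~\eqref{eq:energy}. \qed

\subsection{Proof of Proposition~\ref{prop:wellPosed} {\normalfont(Existence and uniqueness)}}
For $N<N'$ let $e=u^{N'}-u^N$. It\^o's formula in $H^{-1}$ and \eqref{eq:monotone} give
\begin{align*}
\dd\|e\|_{-1}^2+2\beta\langle(u^{N'})^m-(u^N)^m,e\rangle\,\dd t
\leq2\kappa_{>N}\|u^{N'}\|_2^2\,\dd t+\dd\mathcal M,
\end{align*}
where $\mathcal M$ is a martingale whose quadratic variation has density at most
$C\Lambda^2\|e\|_{-1}^2$. Recall that $(a^m-b^m)(a-b)\geq c|a-b|^{m+1}$. Taking expectations and
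then using the Burkholder--Davis--Gundy inequality, we find
\begin{align*}
\E\sup_{t\leq T}\|e_t\|_{-1}^2+\beta\,\E\int_0^T\|e\|_{m+1}^{m+1}\,\dd t
\leq C(T,\Lambda)\,\kappa_{>N}^{1/2}.
\end{align*}
Hence $u^N$ converges to a limit $u$, which inherits the pointwise bounds. Along a subsequence,
almost surely $u^N_t\rightharpoonup u_t$ in $L^2(D)$ for all $t$. Dominated convergence lets us pass
to the limit in the linear terms of the weak formulation, and the convergence in $L^{m+1}$ handles
the nonlinear term if $\beta>0$. So $u$ is a weak solution. For the difference $e$ of two weak
solutions, the same computation gives $\E\|e_t\|_{-1}^2\leq0$.

Finally, \eqref{eq:energy} with $\psi=1$ and the inequalities of Poincar\'e and H\"older give
$\frac{\dd}{\dd t}\|u^N\|_2^2\leq-c\beta\|u^N\|_2^{m+1}$. Both $L^2$ bounds follow for $u^N$, and
then for $u$ by lower semicontinuity. \qed

\section{Finite time extinction above the threshold}\label{sec:extinction}

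\subsection{A hierarchy of smooth flows and cut-off functions}\label{subsec:hierarchy}
Let $\alpha>\frac12$. The proof of Proposition~\ref{prop:confine} uses $\alpha$ only through the
upper bounds in \eqref{eq:scaleBounds}. These persist when $\alpha$ is decreased, so we may assume
$\frac12<\alpha<1$. We can then fix
\begin{align*}
1<\theta<\frac1{2-2\alpha},\qquad 1<L\leq\frac32\quad\text{with}\quad1+L<2^\theta.
\end{align*}
Put $\eps:=1-\theta(2-2\alpha)>0$. For $j\in\N$ define
\begin{align*}
\tau_j:=2^{-j},\qquad r_j:=\tau_j^\theta,\qquad n_j:=\lceil\theta j\rceil,
\end{align*}
so that
\begin{align}\label{eq:scales}
\kappa_{>n_j}\leq Cr_j^{2\alpha},\qquad\tau_jr_j^{2\alpha-2}=\tau_j^\eps.
\end{align}

Let $j_0\geq2$ and $0<T\leq\tau_{j_0}/2$; both will be chosen later. Let $V,g,K,u_0$ be as in
Proposition~\ref{prop:confine}. All times in this subsection lie in $[0,T]$, and no constant depends
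on $j_0,T,V,g,K$ or $u_0$. Under $\Prob^g$, the processes $\tilde B^i_t=B^i_t-g_it$ are independent
Brownian motions. Fix $\zeta\in\Ccpt(\R^d)$ equal to one near $\bar D$, and let $X^j_{s,t}$ be the
flow of the It\^o equation
\begin{align*}
\dd X=V\,\dd t+\sum_{i\in I_{\leq n_j}}(\zeta\sigma_i)(X)\,\dd\tilde B^i.
\end{align*}
On time intervals of length $\tau_j$, this flow is almost rigid and close to the next one.

\begin{lemma}\label{lem:flows}
There is a stopping time $\varrho\leq T$ with $\Prob^g(\varrho<T)\leq C\tau_{j_0}$ such that, for all
$j\geq j_0$, $s\in\tau_{j+1}\N_0$ and $s\leq t\leq(s+\tau_j)\wedge\varrho$, we have on $\R^d$
\begin{align}\label{eq:flows}
|\nabla X^j_{s,t}-\Id|\leq L-1,\qquad|\nabla^2X^j_{s,t}|\leq r_j^{-1},\qquad
|X^{j+1}_{s,t}-X^j_{s,t}|\leq\tfrac12r_{j+1}.
\end{align}
In particular, $X^j_{s,t}$ is $L$-Lipschitz and its inverse is $2$-Lipschitz.
\end{lemma}

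Next we define random compact sets $A^j_t$ by induction on $j$ and on time. Let
$A^{j_0-1}_t:=\emptyset$, and let $A^j_{0-}:=K$ for $j\geq j_0$. For $s\in\tau_j\N_0$ and
$s\leq t<s+\tau_j$, put
\begin{align}\label{eq:sets}
K^j_s:=A^j_{s-}\cup A^{j-1}_s,\qquad A^j_t:=X^j_{s,t}\big([K^j_s]_{5r_j}\big).
\end{align}
The same formula with $t=s+\tau_j$ defines $A^j_{(s+\tau_j)-}$. Thus at each multiple of $\tau_j$ the
$j$-th set absorbs the previous one and is thickened, and in between it is transported. These sets
are adapted. The following lemma is where $\theta>1$, and hence $\alpha>\frac12$, is needed.

\begin{lemma}\label{lem:sewing}
There is a constant $C_*$ such that $A^j_t\subset[X^{j_0}_{0,t}(K)]_{C_*r_{j_0}}$ for all $j\geq j_0$
and $t\leq\varrho$.
\end{lemma}

Finally, we attach cut-off functions to these sets. They are Lipschitz at scale $r_j$, and they are
almost supersolutions for the diffusion caused by the unresolved modes.

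\begin{lemma}\label{lem:cutoff}
Let $p\geq2$ be an integer. For $j\geq j_0$ there are adapted processes $\psi^j_t\in C^\infty(\R^d;[0,1])$,
right-continuous in time, with the following properties up to time $\varrho$.
\begin{itemize}[leftmargin=0.7cm]
\item[a)] $\psi^j_t=1$ outside $A^j_t$ and $\psi^j_t=0$ on $A^{j-1}_t$. Moreover, $\psi^j_0=0$ on
$K$, and $\psi^j_s\leq\psi^j_{s-}$ for $s\in\tau_j\N$.
\item[b)] $r_j|\nabla\psi^j|+r_j^2|\Delta\psi^j|\leq C_p\one_{\{\psi^j>0\}}$.
\item[c)] Between consecutive multiples of $\tau_j$, we have on $D$
\begin{align}\label{eq:psi}
\dd\psi^j=\big(F^j-V\cdot\nabla\psi^j+\kappa_{\leq n_j}\Delta\psi^j\big)\,\dd t
-\sum_{i\in I_{\leq n_j}}\sigma_i\cdot\nabla\psi^j\,\dd\tilde B^i,
\end{align}
where $F^j$ is smooth in space and $F^j+\kappa_{>n_j}\Delta\psi^j\leq C_p\tau_j^{\eps p-1}$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:flows} {\normalfont(Short time estimates for the flows)}}
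Let $\varsigma^j=(\zeta\sigma_i\one_{\{i\in I_{\leq n_j}\}})_{i\in I}$. Since $\alpha<1$, the bounds
\eqref{eq:scaleBounds} give
\begin{align*}
|\nabla^l\varsigma^j|_{\ell^2}\leq C_lr_j^{\alpha-l}\quad(l\geq1),\qquad
|\varsigma^{j+1}-\varsigma^j|_{\ell^2}\leq Cr_j^\alpha.
\end{align*}
Measure lengths in units of $r_j$ and times in units of $\tau_j$. This multiplies the noise
coefficients by $\tau_j^{1/2}r_j^{-1}$. By \eqref{eq:scales}, in these units the derivatives of
orders one to three of $\varsigma^j$ and $\varsigma^{j+1}$, as well as the difference
$\varsigma^{j+1}-\varsigma^j$, are bounded by $C\tau_j^{\eps/2}$. The equations for the first three
derivatives of the two flows, and for the difference of the flows, involve only these quantities.
In particular, they do not involve $V$. We apply the Burkholder--Davis--Gundy and Gronwall
inequalities to them in turn. For fixed $s$, the vector
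\begin{align*}
\xi_t:=\big(\nabla X^j_{s,t}-\Id,\ r_j\nabla^2X^j_{s,t},\ r_j^{-1}(X^{j+1}_{s,t}-X^j_{s,t})\big)
\end{align*}
then satisfies, for every $q\geq2$,
\begin{align*}
\sup_x\E^g\sup_{s\leq t\leq s+\tau_j}\big(|\xi_t(x)|^q+r_j^q|\nabla\xi_t(x)|^q\big)
\leq C_q\tau_j^{\eps q/2}.
\end{align*}
Since $|V|T\leq R_0$, all flows are the translation by $V(t-s)$ outside $[\supp\zeta]_{R_0}$, so
$\xi$ vanishes there. Cover this set by $Cr_j^{-d}$ balls of radius $r_j$. For $q>d$, Morrey's
inequality on each ball gives $\E^g\sup_{t,x}|\xi_t(x)|^q\leq C_qr_j^{-d}\tau_j^{\eps q/2}$.

Choose $q$ with $\eps q/2\geq\theta d+2$. By Markov's inequality, \eqref{eq:flows} fails for a given
pair $(j,s)$ with probability at most $C\tau_j^2$. There are at most $2\tau_j^{-1}$ values of $s$,
and $\sum_{j\geq j_0}\tau_j=2\tau_{j_0}$. Let $\varrho$ be the infimum of $T$ and of the times at which
one of the bounds is violated. By continuity, each bound also holds at time $\varrho$. \qed

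\subsection{Proof of Lemma~\ref{lem:sewing} {\normalfont(The sets stay close to one smooth flow)}}
Since $1+L<2^\theta$, we can choose $C_*$ with
\begin{align}\label{eq:Cstar}
(1+L)(2^{-\theta}C_*+1)+5L\leq C_*.
\end{align}
Fix $j_1\geq j_0$ and consider only times up to $\varrho$. We prove the following claim by downward
induction on $j\in\{j_0,\dots,j_1\}$.

\emph{Let $s\in\tau_j\N_0$, and let $E$ be a compact set containing $A^{j-1}_s$ and $A^l_{s-}$ for all
$j\leq l\leq j_1$. Then for these $l$ and $s\leq t<s+\tau_j$,}
\begin{align}\label{eq:sewing}
A^l_t\subset[X^j_{s,t}(E)]_{C_*r_j}.
\end{align}
\emph{The same holds at $t=s+\tau_j$ with $A^l_{t-}$ in place of $A^l_t$.}

Let $E_1:=[E]_{5r_j}$. By \eqref{eq:sets} and Lemma~\ref{lem:flows},
\begin{align}\label{eq:E1}
A^j_t\subset X^j_{s,t}(E_1)\subset[X^j_{s,t}(E)]_{5Lr_j}.
\end{align}
This settles $l=j$, and hence the case $j=j_1$. Now let $j<l\leq j_1$, and put
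$\bar s:=s+\tau_{j+1}$ and $\delta:=C_*r_{j+1}+r_j$. The set $E_1$ satisfies the hypothesis of the
claim at level $j+1$ and time $s$. With the last bound in \eqref{eq:flows}, we get
$A^l_t\subset[X^j_{s,t}(E_1)]_\delta$ for $s\leq t<\bar s$, and likewise for $A^l_{\bar s-}$.
Consequently, $E_2:=[X^j_{s,\bar s}(E_1)]_\delta$ satisfies the hypothesis at level $j+1$ and time
$\bar s$. On the second half of the interval we obtain
\begin{align*}
A^l_t\subset[X^j_{\bar s,t}(E_2)]_\delta\subset[X^j_{s,t}(E_1)]_{(1+L)\delta},
\end{align*}
by the flow property and the Lipschitz bound. Together with \eqref{eq:E1} and \eqref{eq:Cstar}, this
proves \eqref{eq:sewing}. The lemma is the case $j=j_0$, $s=0$, $E=K$. \qed

\subsection{Proof of Lemma~\ref{lem:cutoff} {\normalfont(Cut-off functions)}}
Choose $\phi\in\Ccpt((0,1);[0,\infty))$ with $\int\phi^p=1$, and let $\chi(r):=\int_{-\infty}^r\phi^p$.
Then $\chi'+|\chi''|\leq C_p(\chi')^{1-1/p}$. For $s\in\tau_j\N_0$ and $s\leq t<s+\tau_j$, define
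\begin{align*}
\Theta^j_t:=\frac1{r_j}\big(\rho_{r_j}*\dist(\cdot,K^j_s)\big)\circ(X^j_{s,t})^{-1}-2-\frac{t-s}{\tau_j},
\qquad\psi^j_t:=\chi(\Theta^j_t).
\end{align*}
Mollification changes the distance function by at most $r_j$. Hence $\psi^j_t=0$ on
$X^j_{s,t}([K^j_s]_{r_j})$ and $\psi^j_t=1$ outside $A^j_t$. In particular, $\psi^j_s$ vanishes on
$A^j_{s-}$, while $\psi^j_{s-}=1$ outside this set if $s>0$.

If $j>j_0$ and $x\in A^{j-1}_t$, then $x=X^{j-1}_{s,t}(y)$ for some $y\in A^{j-1}_s\subset K^j_s$.
By Lemma~\ref{lem:flows},
\begin{align*}
|(X^j_{s,t})^{-1}(x)-y|\leq2|X^{j-1}_{s,t}(y)-X^j_{s,t}(y)|\leq r_j.
\end{align*}
So $\psi^j_t(x)=0$, which completes the proof of a).

By \eqref{eq:flows} and the inverse function theorem, $r_j|\nabla\Theta^j|+r_j^2|\nabla^2\Theta^j|\leq C$.
This gives b). On $D$ we have $\zeta=1$, so by \eqref{eq:corrector} the Stratonovich drift of the flow
equals $V$ there. The transport equation in It\^o form is therefore \eqref{eq:psi} with
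$F^j=-\tau_j^{-1}\chi'(\Theta^j)$. Finally, \eqref{eq:scales} and Young's inequality give
\begin{align*}
F^j+\kappa_{>n_j}\Delta\psi^j
\leq\tau_j^{-1}\big(C_p\tau_j^\eps\chi'(\Theta^j)^{1-1/p}-\chi'(\Theta^j)\big)
\leq C_p\tau_j^{\eps p-1}.
\end{align*}
This proves c). \qed

\subsection{Proof of Proposition~\ref{prop:confine} {\normalfont(Confinement of the support)}}
Constants may now depend on $M$. We work with $u^N$ and set
\begin{align*}
Y_j(t)&:=\langle(u^N_t)^2,\psi^j_t\rangle+\int_0^t\langle\mathcal D^N,\psi^j\rangle\,\dd s
&&(j\geq j_0),\\
Z_j(t)&:=\beta\int_0^t\int_{D\setminus A^j_s}|u^N|^{m+1}\,\dd x\,\dd s&&(j\geq j_0-1).
\end{align*}

\emph{Step 1 (Superlinear gain).} There are $\lambda\in(0,1)$ and $\delta>0$, depending only on $d$
and $m$, such that
\begin{align}
\label{eq:gain}
Z_j(T)&\leq C\Big(\sup_{t\leq T}Y_j(t)+r_j^{-2}Z_{j-1}(T)\Big)^{1+\delta}
\quad\text{on }\{\varrho=T\},\\
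\label{eq:start}
Z_{j_0-1}(T)&\leq CT^{1-\lambda}.
\end{align}
The constant in \eqref{eq:gain} may depend on $p$. There is nothing to prove if $\beta=0$, so let
$\beta>0$ and $q:=4/(m+1)<2$. The inequalities of H\"older and Sobolev give
$\|w\|_2\leq C\|\nabla w\|_2^\lambda\|w\|_q^{1-\lambda}$ on $H^1_0(D)$ for some $\lambda\in(0,1)$.
Hence
\begin{align}\label{eq:GN}
\int_0^T\|w\|_2^2\,\dd t\leq CT^{1-\lambda}\Big(\int_0^T\|\nabla w\|_2^2\,\dd t\Big)^\lambda
\Big(\sup_{t\leq T}\int_D|w|^q\,\dd x\Big)^{(1-\lambda)\frac{m+1}2}.
\end{align}
The two exponents add up to $1+\delta$, where $\delta:=(1-\lambda)(m-1)/2$. Take
$w=|u^N|^{\frac{m+1}2}(\psi^j)^{m+1}$. By parts a) and b) of Lemma~\ref{lem:cutoff}, we have
$w^2=|u^N|^{m+1}$ outside $A^j$, $\int_D w^q\,\dd x\leq Y_j$, and
$\int_0^T\|\nabla w\|_2^2\,\dd t\leq C(Y_j(T)+r_j^{-2}Z_{j-1}(T))$. This proves \eqref{eq:gain}. For
\eqref{eq:start}, take $w=|u^N|^{\frac{m+1}2}$ in \eqref{eq:GN} and use \eqref{eq:energy} with $\psi=1$.

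We now fix $a>0$ so large that $a':=a-2\theta-1$ satisfies $a'(1+\delta)>a$. Then we fix $p$ with
$\eps p-1\geq a$.

\emph{Step 2 (Weighted energy inequality).} Let $V_N:=\sum_{i\in I_{\leq N}}g_i\sigma_i$. By the
Cauchy--Schwarz inequality, $|V_N-V|\leq C|g|\kappa_{>N}^{1/2}$ on $D$. Fix $j_1\geq j_0$, and let $N$
be so large that $N\geq n_{j_1}$ and $|V_N-V|\leq r_{j_1}\tau_{j_1}^a$ on $D$.

For an integer $k>\frac d2+2$, \eqref{eq:energy} expresses $v:=(u^N)^2$ as an It\^o process in the
dual of $H^k(D)$. Between its jumps, $\psi^j$ is an It\^o process in $H^k(D)$. So the product rule
for Hilbert space valued semimartingales applies to $\langle v,\psi^j\rangle$. By
\eqref{eq:corrector}, the covariation term is
\begin{align*}
-\sum_{i\in I_{\leq n_j}}\langle v,(\sigma_i\cdot\nabla)^2\psi^j\rangle\,\dd t
=-2\kappa_{\leq n_j}\langle v,\Delta\psi^j\rangle\,\dd t.
\end{align*}
The stochastic integrals with $i\in I_{\leq n_j}$ cancel, and
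$\kappa+\kappa_{\leq n_j}-2\kappa_{\leq n_j}=\kappa_{>n_j}$. For $j_0\leq j\leq j_1$ we therefore have,
between jumps,
\begin{align*}
\dd Y_j&=\big\langle v,F^j+\kappa_{>n_j}\Delta\psi^j+(V_N-V)\cdot\nabla\psi^j\big\rangle\,\dd t
+\frac{2m\beta}{m+1}\langle|u^N|^{m+1},\Delta\psi^j\rangle\,\dd t\\
&\quad+\sum_{i\in I_{\leq N}\setminus I_{\leq n_j}}\langle v,\sigma_i\cdot\nabla\psi^j\rangle\,\dd\tilde B^i.
\end{align*}
By Lemma~\ref{lem:cutoff}, $Y_j(0)=0$ and the jumps of $Y_j$ are non-positive. The same lemma and
$\|u^N_t\|_2\leq M$ then give
\begin{align}\label{eq:weighted}
0\leq Y_j(t)\leq C\tau_j^a+Cr_j^{-2}Z_{j-1}(t)+\mathcal M^j_t\quad\text{for }t\leq\varrho,
\end{align}
where $\mathcal M^j$ is a continuous $\Prob^g$-martingale starting at zero.

\emph{Step 3 (Iteration).} Let $\varrho_j:=\varrho\wedge\inf\{t\colon Z_{j-1}(t)>\tau_{j-1}^a\}$.
Up to time $\varrho_j$, the process $Y_j$ is dominated by the non-negative martingale
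$C\tau_j^{a-2\theta}+\mathcal M^j$. By the maximal inequality,
\begin{align}\label{eq:maximal}
\Prob^g\Big(\sup_{t\leq\varrho_j}Y_j(t)>\tau_j^{a'}\Big)\leq C\tau_j.
\end{align}
Let $\Omega'$ be the event that $\varrho=T$ and that none of the events in \eqref{eq:maximal} occurs
for $j_0\leq j\leq j_1$. Then $\Prob^g(\Omega')\geq1-C\tau_{j_0}$.

We choose $j_0$ so large that $C\tau_{j_0}\leq\eta/2$, that $C_*r_{j_0}\leq\eta/2$, and that
$C\tau_j^{a'(1+\delta)}\leq\tau_j^a$ for all $j\geq j_0$, with the constant needed below. Then we take
$T$ so small that \eqref{eq:start} gives $Z_{j_0-1}(T)\leq\tau_{j_0-1}^a$. On $\Omega'$ this means
$\varrho_{j_0}=T$. If $\varrho_j=T$ for some $j\leq j_1$, then $\sup_{t\leq T}Y_j(t)\leq\tau_j^{a'}$
on $\Omega'$, and \eqref{eq:gain} yields
\begin{align*}
Z_j(T)\leq C\tau_j^{a'(1+\delta)}\leq\tau_j^a.
\end{align*}
Hence $\varrho_{j+1}=T$. By induction,
\begin{align}\label{eq:smallOutside}
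\sup_{t\leq T}\int_{D\setminus A^{j_1}_t}(u^N_t)^2\,\dd x\leq\tau_{j_1}^{a'}\quad\text{on }\Omega'.
\end{align}

\emph{Step 4 (Conclusion).} For fixed $x$, the process $X^{j_0}_{0,t}(x)-x-Vt$ is a martingale with
quadratic variation at most $Ct$. On $\{\varrho=T\}$ it is $1$-Lipschitz in $x$. Apply Doob's
inequality at the points of a finite $\eta/4$-net of $\bar D$. After decreasing $T$, we find that
outside an event of probability $\eta/2$, on $\{\varrho=T\}$,
\begin{align*}
\sup_{t\leq T}\sup_{x\in\bar D}|X^{j_0}_{0,t}(x)-x-Vt|\leq\eta/2.
\end{align*}
Lemma~\ref{lem:sewing} then gives $A^{j_1}_t\subset Vt+[K]_\eta$. With the open sets
$O_t:=D\setminus(Vt+[K]_\eta)$, it follows from \eqref{eq:smallOutside} that, for all large $N$,
\begin{align*}
\Prob^g\Big(\sup_{t\leq T}\|u^N_t\|_{L^2(O_t)}^2\leq\tau_{j_1}^{a'}\Big)\geq1-\eta.
\end{align*}
The inequality inside the probability defines a closed subset of $C([0,T];H^{-1})$, and $u^N\to u$ in
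this space in $\Prob^g$-probability. So the same bound holds for $u$. Neither $j_0$ nor $T$ depends on
$j_1$, and we conclude by letting $j_1\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:main} i) {\normalfont(Finite time extinction)}}
Proposition~\ref{prop:confine} with $V=0$, $g=0$, $K=\supp u_0$ and arbitrarily small $\eta$
gives~\eqref{eq:FSOP}.

We turn to \eqref{eq:tail}. There is $M\geq1$, independent of $u_0$, such that $\|u_s\|_2\leq M$ for
all $s\geq1$. For $\beta>0$ this is part of Proposition~\ref{prop:wellPosed}. For $\beta=0$ the
equation is linear, so we may normalize $\|u_0\|_2=1$. Let $T$ be given by
Proposition~\ref{prop:confine} for this $M$ and $\eta=\frac12$, and fix $V$ with $|V|T=R_0$.

The field $b:=(d-1)^{-1}\dv(\zeta\,(V\otimes x-x\otimes V))$ is smooth, compactly supported and
divergence-free, and it equals $V$ on $D$. Let $b_n$ have Fourier transform
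$(2\pi)^{-d/2}(\omega_n/f)^{1/2}\hat b$. Then $b=\sum_nS_nb_n$ and
$\sum_n\|b_n\|_2^2=C\int|\hat b|^2f^{-1}\,\dd k<\infty$. Expanding each $b_n$ in the orthonormal basis,
we obtain $g\in\ell^2(I)$ with $\sum_ig_i\sigma_i=V$ on $D$.

The set $VT+[\bar D]_{1/2}$ does not meet $\bar D$. Proposition~\ref{prop:confine} with $K=\bar D$
thus gives $\Prob^g(u_T=0)\geq\frac12$ for every admissible datum of $L^2$ norm at most $M$. The density
of $\Prob^g$ has second moment $e^{|g|^2T}$. By the Cauchy--Schwarz inequality, for every such datum,
\begin{align}\label{eq:oneStep}
\Prob(u_T=0)\geq p_*:=\tfrac14e^{-|g|^2T}>0.
\end{align}
Now let $s\geq1$ with $\Prob(u_s\neq0)>0$. Under $\Prob(\,\cdot\,|\,u_s\neq0)$, the process $u_{s+\cdot}$
is the weak solution with datum $u_s$, for the filtration $(\F_{s+t})_t$ and the Brownian motions
$B^i_{s+\cdot}-B^i_s$. Since $T$ and $g$ do not depend on the stochastic basis, \eqref{eq:oneStep} gives
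\begin{align*}
\Prob(u_{s+T}\neq0)\leq(1-p_*)\Prob(u_s\neq0).
\end{align*}
Hence $\Prob(\Text>1+lT)\leq(1-p_*)^l$ for all $l\in\N_0$, which proves \eqref{eq:tail}. \qed

\section{Survival at and below the threshold}\label{sec:survival}

\subsection{A particle representation and a logarithmic barrier}
Let $0<\alpha\leq\frac12$, fix $T>0$, and let $u_0\geq0$ be deterministic, bounded and non-zero. We
regard \eqref{eq:SPME} as a linear equation with the bounded, progressively measurable diffusivity
$a:=\beta u^{m-1}$. Define
\begin{align*}
\eps_N:=\kappa_{>N}^{1/2},\qquad a_N:=\rho_{\ell_N}*a+\eps_N,
\end{align*}
where $\ell_N>0$ is so small that $\E\int_0^T\|\rho_{\ell_N}*a-a\|_2^2\,\dd t\leq\eps_N^2$. Then
$\eps_N\leq a_N\leq\bar a$ for a constant $\bar a$ independent of $N$. For fixed $N$, all spatial
derivatives of $a_N$ are bounded by deterministic constants.

Let an auxiliary probability space, with measure $\hat\Prob$ and expectation $\hat\E$, carry a
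$d$-dimensional Brownian motion $\hat B$ and an independent random point $X_0$ with density
$u_0/\|u_0\|_1$. On its product with $\Omega$, solve
\begin{align}\label{eq:particle}
\dd X=\sum_{i\in I_{\leq N}}\sigma_i(X)\,\dd B^i+\sqrt{2\big(a_N(t,X)+\kappa_{>N}\big)}\,\dd\hat B.
\end{align}
The covariation matrix of $X$ has density $2(a_N(t,X)+\kappa)\Id$. Let $\tau_D$ be the exit time of $X$
from $D$, and define the random measure
\begin{align*}
\mu^N_t:=\|u_0\|_1\,\hat\Prob(X_t\in\cdot\,,\ t<\tau_D).
\end{align*}

\begin{lemma}\label{lem:particle}
We have $\sup_{t\leq T}\E\|\mu^N_t-u_t\|_{-1}^2\to0$ as $N\to\infty$.
\end{lemma}

The separation of two particles is governed by the matrix $\Gamma(z):=Q(0)-Q(z)$. The next lemma is
the quantitative form of their repulsion that we need.

\begin{lemma}\label{lem:barrier}
There are $s_0\in(0,1]$ and $c_1,C>0$ such that, for all $r\in(0,1]$, the function
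$G(z):=\log\frac2{|z|+r}$ satisfies on $\{0<|z|\leq s_0\}$
\begin{align}\label{eq:barrier}
\Gamma(z):\nabla^2G(z)\leq-\frac{c_1}{|z|+r},\qquad|\nabla^2G(z)|\leq-\frac Cr\Delta G(z).
\end{align}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:particle} {\normalfont(Convergence of the particle laws)}}
Write $X_t=\Xi_t(X_0)$, where $\Xi$ is the flow of \eqref{eq:particle}. Its Jacobian determinant
solves a scalar linear SDE with bounded coefficients, so
$\sup_{x}\sup_{t\leq T}\E\hat\E(\det\nabla\Xi_t(x))^{-1}<\infty$. The push-forward of $u_0\,\dd x$ under
$\Xi_t$ has a density with squared $L^2$ norm $\int u_0^2(\det\nabla\Xi_t)^{-1}\,\dd x$. The measure
$\mu^N_t$ is dominated by the $\hat\Prob$-average of this push-forward. Hence it has a density, and
$\sup_{t\leq T}\E\|\mu^N_t\|_2^2<\infty$.

Let $\varphi$ be a Dirichlet eigenfunction, and apply It\^o's formula to $\varphi(X)$ up to the exit
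times from an exhaustion of $D$. Since $\varphi$ and $\Delta\varphi$ are bounded, the stochastic
integrals are bounded in $L^2$, so the formula extends up to $\tau_D$. Moreover,
$\varphi(X_{t\wedge\tau_D})=\varphi(X_t)\one_{\{t<\tau_D\}}$. Applying $\hat\E$ removes the integral
against $\hat B$ and commutes with the integrals against the $B^i$. We obtain
\begin{align*}
\dd\langle\mu^N,\varphi\rangle=\langle(a_N+\kappa)\mu^N,\Delta\varphi\rangle\,\dd t
+\sum_{i\in I_{\leq N}}\langle\mu^N,\sigma_i\cdot\nabla\varphi\rangle\,\dd B^i,\qquad\mu^N_0=u_0.
\end{align*}
Subtract this from \eqref{eq:weak} and let $e:=u-\mu^N$. Apply It\^o's formula to
$\lambda_l^{-1}\langle e,\varphi_l\rangle^2$, take expectations and sum over $l$. With
\eqref{eq:monotone}, this gives
\begin{align*}
\E\|e_t\|_{-1}^2
&\leq\E\int_0^t\Big(-2\langle(a_N+\kappa)e+(a-a_N)u,e\rangle
+2\kappa_{\leq N}\|e\|_2^2+2\kappa_{>N}\|u\|_2^2\Big)\dd s\\
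&\leq\E\int_0^T\Big(\frac1{2\eps_N}\|(a-a_N)u\|_2^2+2\kappa_{>N}\|u\|_2^2\Big)\dd s.
\end{align*}
In the second line we used $a_N\geq\eps_N$ and Young's inequality. By the choice of $\ell_N$, the right
hand side is $O(\eps_N)$. \qed

\subsection{Proof of Lemma~\ref{lem:barrier} {\normalfont(The logarithmic barrier)}}
Write $z=se$ with $|e|=1$. Then
\begin{align*}
\nabla^2G(z)=\frac{e\otimes e}{(s+r)^2}-\frac{\Id-e\otimes e}{s(s+r)}.
\end{align*}
Since $d\geq2$, we have $\Delta G\leq-rs^{-1}(s+r)^{-2}$, while $|\nabla^2G|\leq Cs^{-1}(s+r)^{-1}$.
As $s+r\leq2$, the second inequality in \eqref{eq:barrier} follows. The matrix $\Gamma(z)$ is positive
semidefinite, so
\begin{align*}
\Gamma(z):\nabla^2G(z)\leq-\frac{\tr\Gamma(z)-2e\cdot\Gamma(z)e}{s(s+r)}.
\end{align*}
By \eqref{eq:covariance}, the substitution $k\mapsto k/s$ and dominated convergence, as $s\to0$,
\begin{align*}
\frac{\tr\Gamma(se)-2e\cdot\Gamma(se)e}{s^{2\alpha}}
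&\to\int\frac{1-\cos k_1}{|k|^{d+2\alpha}}\Big(d-3+2\frac{k_1^2}{|k|^2}\Big)\dd k\\
&=c\int_{\mathbb S^{d-1}}|y_1|^{2\alpha}(d-3+2y_1^2)\,\dd y.
\end{align*}
This limit is positive. Indeed, $|y_1|^{2\alpha}$ and $y_1^2$ are strictly increasing functions of
$|y_1|$, hence strictly positively correlated, and the mean of $d-3+2y_1^2$ is $(d-1)(d-2)/d\geq0$.
So for $s\leq s_0$ the numerator is at least $c_1s^{2\alpha}$, which is at least $c_1s$ because
$\alpha\leq\frac12$. \qed

\subsection{Proof of Proposition~\ref{prop:tube} {\normalfont(Mass along a prescribed curve)}}
We may assume that $2R\leq s_0$ and $\Ball_{2R}(\gamma_t)\subset D$ for all $t\leq T$. Fix
$\delta\in(0,1)$, and let
\begin{align*}
\mathcal E:=\{|X_t-\gamma_t|<R\text{ for all }t\leq T\}.
\end{align*}
We shall bound $\hat\Prob(\mathcal E)$ from below, uniformly in $N$, with $\Prob$-probability close
to one.

\emph{Step 1 (A weight that steers the particle).} Let $\Lambda>0$ and $R'\in(0,R)$. Choose a bounded
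continuous vector field $b$, Lipschitz in $x$ uniformly in $t$, such that
\begin{align*}
b(t,x)=\dot\gamma_t-\Lambda(x-\gamma_t)\quad\text{for }|x-\gamma_t|\leq R.
\end{align*}
For $J\in\N$ and $N\geq J$, define
\begin{align*}
h_i(t,x):=\frac{\sigma_i(x)\cdot b(t,x)}{2J\kappa_n}\quad\text{for }i\in I_n,\ 1\leq n\leq J,
\end{align*}
and $h_i:=0$ otherwise. By \eqref{eq:Qn}, each of the $J$ scales contributes $b/J$ to the sum
$\sum_ih_i\sigma_i=b$. Since $\gamma_0\in\supp u_0$, the number $p_0:=\hat\Prob(|X_0-\gamma_0|<R')$ is
positive. Put $w_0:=p_0^{-1}\one_{\{|X_0-\gamma_0|<R'\}}$ and
\begin{align*}
w_T:=w_0\exp\Big(\sum_i\int_0^Th_i(t,X_t)\,\dd B^i_t-\frac12\sum_i\int_0^Th_i(t,X_t)^2\,\dd t\Big),
\qquad S:=\hat\E[w_T\one_{\mathcal E}].
\end{align*}
By Girsanov's theorem, $X$ has drift $b(t,X)$ under the probability measure
$w_T\,\Prob\otimes\hat\Prob$, and its covariation is unchanged. Until $Y:=X-\gamma$ leaves $\Ball_R(0)$,
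the drift of $|Y|^4$ is at most
\begin{align*}
-4\Lambda|Y|^4+C(\bar a+\kappa)|Y|^2\leq C(\bar a+\kappa)^2\Lambda^{-1}.
\end{align*}
Optional stopping gives $1-\E S\leq R^{-4}\big((R')^4+CT(\bar a+\kappa)^2\Lambda^{-1}\big)$. We fix
$R'$, $\Lambda$ and $b$, independently of $J$ and $N$, so that
\begin{align}\label{eq:firstMoment}
\E S\geq1-\delta.
\end{align}

\emph{Step 2 (Two particles).} Let $(X',w',\mathcal E')$ be constructed from the same $B^i$ and an
independent copy of $(X_0,\hat B)$, and let $Z:=X-X'$. On the threefold product space, let $\Prob^{(2)}$
have as its density $w_0w_0'$ times the stochastic exponential of
$\sum_i\int_0^T(h_i(t,X)+h_i(t,X'))\,\dd B^i$. The product rule for stochastic exponentials gives
\begin{align}\label{eq:replica}
\E S^2=\E^{(2)}\Big[\one_{\mathcal E\cap\mathcal E'}\exp\int_0^TH_t\,\dd t\Big],\qquad
H_t:=\sum_ih_i(t,X_t)h_i(t,X'_t).
\end{align}
Let $r:=2^{-J}$. Since $\alpha\leq\frac12$, we have $\kappa_n^{-1}\leq C2^n$. By \eqref{eq:Qn} and
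\eqref{eq:decayQn},
\begin{align}\label{eq:H}
|H_t|\leq\|b\|_\infty^2\sum_{n=1}^J\frac{|Q_n(Z_t)|}{4J^2\kappa_n^2}
\leq\frac{C\|b\|_\infty^2}{J^2}\sum_{n=1}^J\frac{2^n}{(1+2^n|Z_t|)^2}
\leq\frac{C_1}{J^2(|Z_t|+r)},
\end{align}
with $C_1$ independent of $J$ and $N$. Under $\Prob^{(2)}$, the drift of $Z$ is
\begin{align*}
\mathsf b_t&:=\sum_i\big(\sigma_i(X)-\sigma_i(X')\big)\big(h_i(t,X)+h_i(t,X')\big)\\
&=\Big(\Id-\sum_{n=1}^J\frac{Q_n(Z)}{2J\kappa_n}\Big)\big(b(t,X)-b(t,X')\big).
\end{align*}
Hence $|\mathsf b_t|\leq C_2|Z_t|$ with $C_2:=2\Lip(b)$. By \eqref{eq:particle}, the covariation of $Z$
has density $2\mathsf A_t$, where
\begin{align*}
\mathsf A_t=\Gamma(Z_t)+\sum_{n>N}Q_n(Z_t)+\big(a_N(t,X_t)+a_N(t,X'_t)\big)\Id.
\end{align*}

\emph{Step 3 (The second moment).} Write $\mathcal L_t:=\mathsf A_t:\nabla^2+\mathsf b_t\cdot\nabla$, and
let $G$ be as in Lemma~\ref{lem:barrier}. The sum over $n>N$ has norm at most $2\eps_N^2$, whereas
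$a_N\geq\eps_N$. By the second inequality in \eqref{eq:barrier}, the last two terms of $\mathsf A_t$
together make a non-positive contribution to $\mathcal L_tG$ once $N$ is large, depending on $J$.
For such $N$,
\begin{align}\label{eq:LG}
\mathcal L_tG(Z_t)\leq-\frac{c_1}{|Z_t|+r}+C_2\quad\text{if }0<|Z_t|\leq s_0.
\end{align}
Let $\eta:=2C_1/(c_1J^2)$ and $F:=1+\eta G$. On $\{|z|\leq s_0\}$ we have $1\leq F\leq1+\eta(J+1)$,
and the upper bound is at most $2$ for large $J$. Then \eqref{eq:H} and \eqref{eq:LG} give
\begin{align*}
\mathcal L_tF(Z_t)+H_tF(Z_t)\leq\eta C_2F(Z_t)\quad\text{if }0<|Z_t|\leq s_0.
\end{align*}
Let $\varrho$ be the minimum of $T$ and the first time at which one of the two particles is at distance
$R$ from $\gamma$. Then $|Z|\leq s_0$ up to time $\varrho$, and It\^o's formula yields
\begin{align}\label{eq:super}
\E^{(2)}\Big[F(Z_\varrho)\exp\int_0^\varrho(H_t-\eta C_2)\,\dd t\Big]\leq\E^{(2)}F(Z_0).
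\end{align}

To justify this at the point $z=0$, replace $|z|$ by $(|z|^2+\ell^2)^{1/2}$ in $G$. The resulting smooth
functions $G_\ell$ converge uniformly to $G$ as $\ell\to0$, and they satisfy $|\nabla G_\ell|\leq r^{-1}$
and $\nabla^2G_\ell\leq r^{-2}\Id$. So $\mathcal L_tG_\ell(Z_t)$ is bounded above uniformly in $\ell$. It
converges to $\mathcal L_tG(Z_t)$ if $Z_t\neq0$. It tends to $-\infty$ if $Z_t=0$, because
$\mathsf A_t\geq\eps_N\Id$ and $\nabla^2G_\ell(0)=-\ell^{-1}(\ell+r)^{-1}\Id$. Since $H$ is bounded,
Fatou's lemma gives \eqref{eq:super}.

On $\mathcal E\cap\mathcal E'$ we have $\varrho=T$. Hence \eqref{eq:replica} and \eqref{eq:super} imply
$\E S^2\leq e^{\eta C_2T}(1+\eta(J+1))$. As $\eta=O(J^{-2})$, we can fix $J$ so that, for all large $N$,
\begin{align}\label{eq:secondMoment}
\E S^2\leq1+\delta.
\end{align}

\emph{Step 4 (Removing the weight).} By \eqref{eq:firstMoment} and \eqref{eq:secondMoment}, we have
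$\E(S-1)^2\leq3\delta$, so $\Prob(S<\frac12)\leq12\delta$. Moreover,
\begin{align*}
S^2\leq\hat\Prob(\mathcal E)\,\hat\E w_T^2,\qquad
\E\hat\E w_T^2\leq C_3:=p_0^{-1}\exp\Big(T\sup_{t,x}\sum_ih_i(t,x)^2\Big),
\end{align*}
and $C_3$ is finite and independent of $N$. By Markov's inequality,
$\hat\Prob(\mathcal E)\geq\delta/(4C_3)$ with $\Prob$-probability at least $1-13\delta$.

Choose $\phi\in\Ccpt(\Ball_{2R}(0);[0,1])$ equal to one on $\Ball_R(0)$, and put
$c_3:=\|u_0\|_1\delta/(4C_3)$. On $\mathcal E$ the particle stays in $D$. Thus, for all large $N$,
\begin{align*}
\Prob\big(\langle\mu^N_t,\phi(\cdot-\gamma_t)\rangle\geq c_3\text{ for all }t\leq T\big)\geq1-13\delta.
\end{align*}
By Lemma~\ref{lem:particle}, the same bound holds with $u$ in place of $\mu^N$ if $t$ is restricted to a
finite set. It extends to all $t\leq T$ because $u$ is continuous in $H^{-1}$. Since $u\geq0$ and
$\delta$ was arbitrary, the proposition follows. \qed

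\subsection{Proof of Theorem~\ref{thm:main} ii) {\normalfont(Instantaneous spreading)}}
Let $\Ball_{2R}(x)\subset D$ be a ball with rational center and radius, and let $0<t_0<T$ be rational.
Since $D$ is connected and $\supp u_0$ meets $D$, there is $\gamma\in C^1([0,T];D)$ with
$\gamma_0\in\supp u_0$ and $\gamma_t=x$ for $t\geq t_0$. By Proposition~\ref{prop:tube}, almost surely
$\int_{\Ball_{2R}(x)}u_t\,\dd y>0$ for all $t\in[t_0,T]$. There are countably many such choices. So,
almost surely, $u_t$ has positive mass in every ball in $D$ at every positive time. This completes the
proof of Theorem~\ref{thm:main}. \qed

\end{document}
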